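\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xcolor,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wone}{$\mathsf{W}[1]$}
\newcommand{\problembox}[3]{\par\medskip\noindent
\fcolorbox{gray!20}{gray!18}{\parbox{0.97\textwidth}{\textbf{#1}\\[1mm]
\textsf{\bfseries Input:} #2\\
\textsf{\bfseries Question:} #3}}\par\medskip}

\title{Budgeted Dominating Sets in Uncertain Trees:\\ A Short Hardness Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{Probabilistic Budgeted Dominating Set} (PBDS) problem asks for $k$
vertices that dominate the largest expected weight in a graph whose edges are
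present independently with given probabilities. We revisit the hardness
theorem of Choudhary, Cohen, Narayanaswamy, Peleg and Vijayaragunathan
(MFCS 2021) and obtain the following.
\begin{enumerate}
\item We give a short proof that PBDS on unit-weight trees of diameter four is
NP-hard, is \wone-hard for the parameter $k$, and has no $n^{o(k)}$ time
algorithm under the Exponential Time Hypothesis.
\item The same construction shows that their fine-grained lower bound holds
without vertex weights, and that with weights the problem is hard already on
stars.
\end{enumerate}
The proof is a single reduction from $k$-SUM. Every edge probability is an
explicit linear or quadratic expression, so no number has to be rounded. The
analysis consists of two terms of inclusion--exclusion and a union bound.
\end{abstract}

\section{Introduction}

\paragraph{Background and Motivation.}
Suppose that $k$ facilities are to be placed in a network, each serving its
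own vertex and the adjacent ones. If the network is a tree with reliable
links, dynamic programming finds the best placement in polynomial time.
Choudhary et al.~\cite{CCNPV21} discovered that the task becomes intractable
once the links may fail. Our aim is to give an elementary explanation of this.

In an \emph{uncertain graph} $\G=(V,E,p,\omega)$, each edge $e$ is present
independently with a rational probability $p(e)$, and each vertex $u$ has a
positive rational weight $\omega(u)$. Put $p(uu)=1$, and put $p(uv)=0$ for
distinct nonadjacent vertices $u,v$. The probability that a set $S\subseteq V$
dominates $u$, and the \emph{expected coverage} of $S$, are
\[
\Pr(u\sim S)=1-\prod_{v\in S}\bigl(1-p(uv)\bigr)
\qquad\text{and}\qquad
\C(V,S)=\sum_{u\in V}\omega(u)\Pr(u\sim S).
\]

\problembox{Probabilistic Budgeted Dominating Set (PBDS)}
{An $n$-vertex uncertain graph $\G$, a budget $k$ and a rational threshold $t$.}
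{Does some $S\subseteq V$ satisfy $|S|\le k$ and $\C(V,S)\ge t$?}

\paragraph{Our Results and Discussion.}
We give a new proof of the main theorem of~\cite{CCNPV21}. The original
construction has unit weights, so we include this restriction in the statement.

\begin{theorem}[{\cite[Theorem 1]{CCNPV21}}]\label{thm:main}
PBDS is NP-hard on unit-weight uncertain trees of diameter~$4$. On the same
trees, (i)~it is \wone-hard for the parameter $k$, and (ii)~it has no
$n^{o(k)}$ time algorithm unless the Exponential Time Hypothesis (ETH) fails.
\end{theorem}

The original proof consists of two reductions, which lead from $k$-SUM to PBDS
through the following problem.

\problembox{Subset $\Sigma$--$\Pi$ Maximization ($k$-SPM)}
{$N$ pairs $(\alpha_i,\beta_i)$ of positive rationals, an integer $k$ and a
rational $t$.}
{Does some set $I$ of $k$ indices satisfy
$\sum_{i\in I}\alpha_i-\prod_{i\in I}\beta_i\ge t$?}

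The first reduction turns sums into products by exponentiation. It must then
replace the exponentials by rational Taylor approximations, bound the rounding
error accumulated in a product, and compare that error with the gap between
the two largest values of $z-e^{z-1}$ on a grid. The second reduction rescales
the pairs and builds a tree with $N^2+N+1$ vertices. Most of these serve an
exchange argument that confines an optimal solution to the middle level.

We keep three ideas from~\cite{CCNPV21}: starting from $k$-SUM, using a tree
with three levels, and making a concave function peak at the target sum. The
change is to make the edges at the root \emph{very unlikely}, which simplifies
both stages.
\begin{itemize}
\item The probability of dominating the root is then a quadratic polynomial,
up to a tiny nonnegative remainder. One leaf per input number completes this
polynomial to a square. The exponentials, their rounding, the error
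propagation and the calculus all disappear.
\item The root is then a poor vertex to select, and a union bound rules out
every unintended solution. The padding, the exchange argument and the
intermediate problem disappear as well.
\end{itemize}
The whole argument consists of Lemma~\ref{lem:bonferroni} and
Section~\ref{sec:reduction}. Its only outside ingredient is the standard
hardness of $k$-SUM, on which the original proof also rests.

Although we do not need $k$-SPM, its hardness can be read off the construction.

\begin{theorem}[{\cite[Theorem 2]{CCNPV21}}]\label{thm:spm}
$k$-SPM is NP-hard, is \wone-hard for the parameter $k$, and has no $N^{o(k)}$
time algorithm unless ETH fails.
\end{theorem}

Our tree has only $2N+1$ vertices, so the reduction preserves exponents. Hence
the conditional lower bound of \cite[Theorem 3]{CCNPV21}, proved there for
weighted trees, holds with unit weights.

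\begin{theorem}\label{thm:fine}
Fix $k\ge3$ and $c\ge1$. If PBDS with budget $k$ can be solved in
$\widetilde O(n^c)$ time on unit-weight trees of diameter $4$ with
$O(\log n)$-bit numbers, then $k$-SUM on $N$ integers of magnitude $N^{O(1)}$
can be solved in $\widetilde O(N^c)$ time.
\end{theorem}

Finally, we determine the diameter at which hardness begins.

\begin{theorem}\label{thm:diameter}
All three hardness statements of Theorem~\ref{thm:main} hold for
vertex-weighted stars. With unit weights, PBDS is solvable in polynomial time
on trees of diameter at most $3$.
\end{theorem}

\paragraph{Related Work.}
We know of no proof of Theorem~\ref{thm:main} besides the original one.
Hardness proofs for other objectives that combine a sum with a product often
follow the same pattern: they build an instance with irrational numbers and
then round it. Examples are the all-or-nothing subset problem of Goldberg and
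Rudolf~\cite{GR17}, the \textsc{Penalty Sum} problem of van Iersel et
al.~\cite{IJSSW24}, which is a close relative of $k$-SPM, and the unreliable
job selection problem of Agnetis et al.~\cite{ALPS25}.

Small probabilities are a known device in other settings. Closest to our use
of it, Chen et al.~\cite{CDPSY14} prove the hardness of item pricing by making
the expected revenue nearly a quadratic form that encodes \textsc{Partition}.
Halman et al.~\cite{HKQSZ19} and Chaudhary, Molter and Zehavi~\cite{CMZ24} use
rational factors close to $1$ to prove, respectively, NP-hardness and
\wone-hardness of \textsc{Product Knapsack}. There a first-order expansion
suffices, because the capacity constraint bounds the sum from above. Encoding
a subset-sum equation by a square is also classical; see, e.g., Badics and
Boros~\cite{BB98}. Our contribution is the tree that realizes such a square,
and the resulting proof.

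\section{Preliminaries}

We write $[N]=\{1,\dots,N\}$, and all numbers are encoded in binary. The union
bound gives $\Pr(u\sim S\cup\{v\})\le\Pr(u\sim S)+\Pr(u\sim\{v\})$, and
therefore
\begin{equation}\label{eq:union}
\C(V,S\cup\{v\})\le\C(V,S)+\C(V,\{v\}).
\end{equation}

\paragraph{\textsf{The $k$-SUM Problem.}}
An instance consists of integers $x_1,\dots,x_N$ and $k\in[N]$. A
\emph{solution} is a set $I\subseteq[N]$ with $|I|=k$ and
$\sum_{i\in I}x_i=0$, and the question is whether one exists.

\begin{fact}\label{fact:ksum}
The $k$-SUM problem
(a)~is NP-hard when $k$ is part of the input~\cite{Karp72};
(b)~is \wone-hard for the parameter $k$~\cite{DF95,ALW14}; and
(c)~has no $N^{o(k)}$ time algorithm, even on numbers of $O(k\log N)$ bits,
unless ETH fails~\cite{PW10}.
\end{fact}

Part (a) restates the NP-hardness of \textsc{Subset Sum}: given $k$ numbers
and a target $T$, append $k$ zeros and then replace each number $s$ by $ks-T$.

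\paragraph{\textsf{Inclusion--Exclusion.}}
We need the following case of the classical Bonferroni inequalities.

\begin{lemma}\label{lem:bonferroni}
Let $(p_i)_{i\in I}$ be finitely many numbers in $[0,1]$, with sum $\sigma$.
Then
\[
1-\prod_{i\in I}(1-p_i)
=\sigma-\frac{\sigma^2}{2}+\sum_{i\in I}\frac{p_i^2}{2}+R,
\qquad\text{where } 0\le R\le\frac{\sigma^3}{6}.
\]
\end{lemma}

\begin{proof}
Take independent events with probabilities $p_i$, and let $Z$ count those that
occur. Since $\mathbb{E}Z=\sigma$ and
$\mathbb{E}\binom Z2=\sum_{i<j}p_ip_j=(\sigma^2-\sum_i p_i^2)/2$, the number
$R$ is the expectation of $\mathbf 1_{Z\ge1}-Z+\binom Z2$. This variable is
$0$ for $Z\le2$ and equals $\frac3Z\binom Z3$ for $Z\ge3$. Hence
$0\le R\le\mathbb{E}\binom Z3=\sum_{i<j<l}p_ip_jp_l\le\sigma^3/6$.
\end{proof}

\section{Hardness Results on Trees}

\subsection{A direct reduction from $k$-SUM}\label{sec:reduction}

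Let $\langle x_1,\dots,x_N,k\rangle$ be an instance of $k$-SUM. We may assume
$N\ge2$. Set
\[
L=1+\sum_{i\in[N]}|x_i|,\qquad \eps=(2NL)^{-3},\qquad \tau=\eps kL.
\]
The tree $\T$ consists of $N$ paths $r,b_i,c_i$ that share the root $r$
(see Figure~\ref{fig:tree}). It has unit weights, $n=2N+1$ vertices and
diameter $4$. The edges $rb_i$ and $b_ic_i$ have the respective probabilities
\[
p_i=\eps(L+x_i)\qquad\text{and}\qquad q_i=1-(1-\tau)p_i-\frac{p_i^2}{2}.
\]
The budget is $k$ and the threshold is $t=2k+\tau^2/2$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,fill=black,inner sep=1.4pt}]
\node[v,label=above:$r$] (r) at (0,0) {};
\foreach \x/\s in {-2.4/1,0/i,2.4/N}{
  \node[v,label=left:$b_{\s}$] (b\s) at (\x,-1) {};
  \node[v,label=left:$c_{\s}$] (c\s) at (\x,-2) {};
  \draw[thick] (r)--(b\s)--(c\s);
}
\node[blue,right] at (0,-0.6) {$p_i$};
\node[blue,right] at (0,-1.5) {$q_i$};
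\node at (-1.3,-1.5) {$\cdots$};
\node at (1.3,-1.5) {$\cdots$};
\end{tikzpicture}
\caption{The tree $\T$. Each $p_i$ is close to $0$ and each $q_i$ is close
to $1$.}
\label{fig:tree}
\end{figure}

For $I\subseteq[N]$, write $B_I=\{b_i\mid i\in I\}$ and
$\sigma_I=\sum_{i\in I}p_i$. Since $0<L+x_i<2L$ and $k\le N$, every $p_i$ is
positive and
\begin{equation}\label{eq:small}
\sigma_I,\ \tau\ \le\ 2NL\eps\ =\ \eps^{2/3}\ \le\ 1/16.
\end{equation}
In particular, all $p_i$ and $q_i$ lie in $(0,1)$. The $q_i$ were chosen to
make the next identity hold.

\begin{lemma}\label{lem:square}
For every $I\subseteq[N]$,
\[
\C(V,B_I)=2|I|+\frac{\tau^2}{2}-\frac{(\sigma_I-\tau)^2}{2}+R_I,
\qquad\text{where } 0\le R_I\le\frac{\eps^2}{6}.
\]
\end{lemma}

\begin{proof}
The vertices other than the root contribute
\[
\sum_{i\in I}(1+q_i)=2|I|-\sigma_I+\tau\sigma_I-\sum_{i\in I}\frac{p_i^2}{2}.
\]
By Lemma~\ref{lem:bonferroni}, the root contributes
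\[
1-\prod_{i\in I}(1-p_i)
=\sigma_I-\frac{\sigma_I^2}{2}+\sum_{i\in I}\frac{p_i^2}{2}+R_I,
\]
and $0\le R_I\le\sigma_I^3/6\le\eps^2/6$ by~\eqref{eq:small}. The total is
$2|I|+\tau\sigma_I-\sigma_I^2/2+R_I$, which is the claimed expression.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For every $I\subseteq[N]$ we have
\[
\sigma_I-\tau=\eps\Bigl((|I|-k)L+\sum_{i\in I}x_i\Bigr).
\]
As $|\sum_{i\in I}x_i|<L$, the integer in parentheses vanishes exactly when
$I$ is a solution. Thus $\sigma_I=\tau$ if $I$ is a solution, and
$|\sigma_I-\tau|\ge\eps$ otherwise.

If $I$ is a solution, then $|B_I|=k$, and Lemma~\ref{lem:square} gives
$\C(V,B_I)=t+R_I\ge t$.

Suppose that there is no solution. Take any $S\subseteq V$ with $|S|\le k$,
and let $I=\{i\mid b_i\in S\}$. Each of the at most $k-|I|$ vertices of
$S\setminus B_I$ is the root or a leaf, and these have coverage
$\C(V,\{r\})=1+\sigma_{[N]}\le2$ and $\C(V,\{c_i\})=1+q_i\le2$.
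By~\eqref{eq:union} and Lemma~\ref{lem:square},
\[
\C(V,S)\ \le\ \C(V,B_I)+2(k-|I|)\ \le\ t-\frac{\eps^2}{2}+\frac{\eps^2}{6}\ <\ t.
\]
So the two instances are equivalent, whether PBDS asks for at most $k$ vertices
or for exactly $k$.

The numbers $p_i$, $q_i$ and $t$ have the common denominator $2(2NL)^6$, and
they are computed by $O(N)$ arithmetic operations on integers of
$O(\log(NL))$ bits. The reduction therefore runs in polynomial time. It leaves
$k$ unchanged and has $n=2N+1$, so the three parts of Fact~\ref{fact:ksum}
give NP-hardness, (i) and (ii), respectively.
\end{proof}

\subsection{Further consequences}

\begin{proof}[Proof of Theorem~\ref{thm:spm}]
For $|I|=k$ we have
$\C(V,B_I)=k+1+\sum_{i\in I}q_i-\prod_{i\in I}(1-p_i)$. By
Lemma~\ref{lem:square} and the first paragraph of the preceding proof, this is
at least $t$ exactly when $I$ is a solution. Hence the $N$ pairs
$(q_i,1-p_i)$, with the same $k$ and the threshold $t-k-1$, form an equivalent
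instance of $k$-SPM. Now apply Fact~\ref{fact:ksum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fine}]
Here $L=N^{O(1)}$. The reduction thus takes $\widetilde O(N)$ time and
produces a tree with $2N+1$ vertices and $O(\log N)$-bit numbers, on which we
run the assumed algorithm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diameter}]
Delete every leaf $c_i$ of $\T$ and give $b_i$ the weight $1+q_i$. In the
resulting star the values $\C(V,B_I)$ are unchanged, and
$\C(V,\{r\})\le1+2\sigma_{[N]}\le2$ by~\eqref{eq:small}. So the proof of
Theorem~\ref{thm:main} applies to it.

Now consider a unit-weight tree of diameter at most $3$ with $n\ge2$. It has
an edge $uv$ such that every other vertex is a leaf attached to $u$ or to $v$.
Try all $O(n^2)$ choices of $S\cap\{u,v\}$ and of the numbers of these leaves
selected at $u$ and at $v$. Which leaves are selected at $u$ affects only the
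contributions of $u$ and its leaves. If $u\in S$, selecting a leaf $\ell$
gains $1-p(u\ell)$, so the leaves with the smallest probabilities are optimal.
If $u\notin S$, each selected leaf contributes $1$ and each other leaf $0$, so
the leaves with the largest probabilities are optimal, since they maximize
$\Pr(u\sim S)$. The same holds at $v$, and we return the best set found.
\end{proof}

\end{document}
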